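\documentclass[12pt,letterpaper,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Sym}{Sym}

\title{Frobenius traces of opposite sign via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11G40, 11R44}

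\begin{document}

\begin{abstract}
Assuming the Riemann hypothesis for certain motivic $L$-functions, Bucur and Kedlaya bounded the least prime at which two nonisogenous elliptic curves have Frobenius traces of opposite sign. We give a short proof of their theorem, over any number field and in the sharper form $O((\log N)^2)$ found in later work. The proof takes a finite difference of $L'/L$ at the integers $2,3,4,\dots$ and evaluates it from both the Euler product and the Hadamard product. It uses no equidistribution theorem, no Fourier or Mellin inversion, and no contour integral.
\end{abstract}

\maketitle

Under the generalized Riemann hypothesis, a quadratic character of conductor $N$ takes the value $-1$ at some prime of size $O((\log N)^2)$. This is a theorem of Ankeny \cite{ankeny}, made explicit by Bach \cite{bach}. The usual proof writes a weighted sum over primes as an integral of $L'/L$ against a kernel, moves the contour past the zeroes, and estimates the residues. (Unless stated otherwise, all implied constants below are absolute and effective.)

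Bucur and Kedlaya \cite[Theorem~4.3]{bk} proved an analogue for elliptic curves. Take two curves $E_1,E_2$ over a number field $K$, geometrically nonisogenous and without complex multiplication, whose absolute conductors have product $N$. Suppose that every $L(s,\Sym^i E_1\otimes\Sym^j E_2)$ has the expected continuation and functional equation and satisfies the Riemann hypothesis. Their theorem gives a prime ideal $\frakp\nmid N$ of norm
\[
O([K:\QQ]^2(\log N)^2(\log\log 2N)^2)
\]
at which the Frobenius traces satisfy $a_\frakp(E_1)a_\frakp(E_2)<0$. The proof goes through an effective Sato-Tate estimate for $E_1\times E_2$, built from Kumar Murty's explicit formula \cite{murty} and Vinogradov's smoothing of the characteristic function of an interval.

For semistable curves over $\QQ$, Chen, Park, and Swaminathan \cite{cps} removed the double logarithm. They detect opposite signs with the polynomial $ab(a+2)(b-2)$ in the normalized traces $a,b$, and sum it over primes using Bach's kernel. Bucur, Fit\'e, and Kedlaya \cite{bfk} extended this method to abelian varieties over number fields; theirs is the simplest previous proof of the full theorem that we know. Both papers follow the pattern described above. In particular they shift a contour through the critical strip, and they must bound $L'/L$ and its derivative at the double pole of the kernel, which lies to the left of the strip.

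The purpose of this paper is to replace that analysis with the binomial theorem. The $k$-th finite difference of $-L'/L$ at $s=2,3,\dots,k+2$ is a sum over prime powers $u$ with the positive weight $u^{-2}(1-1/u)^k$. By partial fractions, it is also a sum over poles and zeroes, to which a simple pole at $s=1$ contributes $1/(k+1)$ and a zero $\rho$ contributes $O(k^{-3/2}|2-\rho|^{-2})$. Trivial and nontrivial zeroes are covered by the same inequality, and the only value of $L'/L$ that has to be estimated is the one at $s=2$. The resulting formula (Lemma~\ref{L:difference}), together with the inequality $t^2\leq 4t$ for $0\leq t\leq 4$, yields a prime of the desired kind with norm
\[
O\bigl(([K:\QQ]+\log(N\Delta))^2\bigr),
\]
where $\Delta$ is the absolute value of the discriminant of $K$ (Theorem~\ref{T:main}). This contains the theorem of \cite{bk}; see Remarks~\ref{R:compare} and~\ref{R:discriminant} concerning the discriminant, which is left out of the functional equation there. It also sharpens the bound $O([K:\QQ]^2(\log 2\Delta)^2(\log 2N)^2)$ given for elliptic curves by \cite[Theorem~1.1]{bfk}. The equidistribution estimates of \cite{bk} are neither used nor reproved.

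Several ingredients are borrowed. The idea of detecting signs by a polynomial with positive mean comes from \cite{cps}; we use a simpler polynomial, in the single variable $t=ab$. Bounding a sum over zeroes by one value of a logarithmic derivative is a classical device, used also in \cite{bach,cps,bfk}. Finite differences of zeta values were linked to the Riemann hypothesis by B\'aez-Duarte \cite{baez}, whose discrete form of a criterion of Riesz \cite{riesz} involves the M\"obius function weighted by $u^{-2}(1-u^{-2})^k$. Related sequences are studied by Flajolet and Vepstas \cite{fv} and by Voros \cite{voros}. We have not seen such differences used to bound a least prime.

\section{Motivic $L$-functions of two elliptic curves}
\label{sec:setup}

In this section we fix notation, collect some standard facts, and state the analytic hypothesis.

Let $K$ be a number field of degree $n$ and discriminant $\pm\Delta$, with $\Delta>0$. Let $E_1,E_2$ be elliptic curves over $K$ which are not isogenous over $K$. Write $N$ for the product of the norms of their conductors, and put
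\[
Q=n+\log(N\Delta).
\]
Since a positive integer $m$ has norm $m^n$, the prime ideals of $K$ dividing it satisfy
\begin{equation}\label{eq:norm}
\sum_{\frakp\mid m}\log\Norm(\frakp)\leq n\log m.
\end{equation}

Put $\calM_{ij}=\Sym^i H^1(E_1)\otimes\Sym^j H^1(E_2)$. The proof involves the three motives
\[
\one=\calM_{00},\qquad \calV=\calM_{11},\qquad \calW=\calV\otimes\calV,
\]
of ranks $1$, $4$, and $16$. Up to Tate twists of the summands, $\calW$ is the direct sum of $\calM_{00}$, $\calM_{20}$, $\calM_{02}$, and $\calM_{22}$. Let $\calM$ be any of the motives just named. It has rank $d\leq 16$ and even weight $w\leq 4$, and it is self-dual up to a Tate twist.

For each prime ideal $\frakp$, let $\alpha_{\frakp,1},\alpha_{\frakp,2},\dots$ be the eigenvalues of $\Norm(\frakp)^{-w/2}\Frob_\frakp$ on the inertia invariants of the $\ell$-adic realization $\calM_\ell$. Here $\frakp\nmid\ell$ and $\Frob_\frakp$ is the geometric Frobenius. There are at most $d$ eigenvalues, each of absolute value at most $1$.\footnote{At good primes this is Hasse's bound. At a bad prime it can be checked over a finite extension of $K_\frakp$, with residue field of size $q$ say, over which both curves have good or split multiplicative reduction. The normalized Weil-Deligne representation of each curve is then unramified and unitary, or special of dimension $2$ \cite[\S\S 14--15]{rohrlich}. By the Clebsch-Gordan rule, that of $\calM$ is a sum of unitary twists of special representations, and a summand of dimension $m$ contributes one eigenvalue, of absolute value $q^{-(m-1)/2}$.}
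Put
\[
L(s,\calM)=\prod_\frakp\prod_i(1-\alpha_{\frakp,i}\Norm(\frakp)^{-s})^{-1},
\qquad
t_\calM(\frakp^r)=\sum_i\alpha_{\frakp,i}^r.
\]
Then $|t_\calM(\frakp^r)|\leq d$, and for $\Real(s)>1$,
\begin{equation}\label{eq:euler}
-\frac{L'}{L}(s,\calM)=\sum_\frakp\sum_{r\geq1}t_\calM(\frakp^r)\Norm(\frakp)^{-rs}\log\Norm(\frakp).
\end{equation}
We have $t_\one(\frakp^r)=1$ for all $\frakp$ and $r$, while for $\frakp\nmid N$,
\begin{equation}\label{eq:traces}
t_\calV(\frakp)=\frac{a_\frakp(E_1)a_\frakp(E_2)}{\Norm(\frakp)},
\qquad
t_\calW(\frakp)=t_\calV(\frakp)^2.
\end{equation}

Let $N_\calM$ be the norm of the conductor of $\calM$. We claim that
\begin{equation}\label{eq:conductor}
N_\calM\leq N^d.
\end{equation}
The conductor exponent at $\frakp$ of an $\ell$-adic representation $U$ equals $\int_{-1}^\infty\codim U^{G^v}\,dv$, where the $G^v$ are the ramification groups at $\frakp$ in the upper numbering \cite[Theorem~1]{ulmer}. For $U=\calM_\ell$ the integrand is at most $d$, and it vanishes unless the integrand for $H^1(E_1)_\ell\oplus H^1(E_2)_\ell$ is at least $1$. This gives \eqref{eq:conductor}.

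Let $\delta=\delta(\calM)\leq d$ be the dimension of the subspace of $\calM(w/2)$ fixed by the motivic Galois group. A fixed vector of $\calV(1)$ is a morphism $H^1(E_1)\to H^1(E_2)$, that is, an element of $\Hom_K(E_2,E_1)\otimes\QQ=0$. Since $\one$ is a summand of $\calW(2)$, we have
\begin{equation}\label{eq:poles}
\delta(\one)=1,\qquad\delta(\calV)=0,\qquad\delta(\calW)\geq1.
\end{equation}

Finally, put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. By \cite[\S 3]{serre} and the duplication formula, the archimedean factor of $L(s,\calM)$ is, up to a constant, a product of $dn$ terms $\Gamma_\R(s+\mu)$ with $0\leq\mu\leq1+w/2\leq3$. Define
\begin{equation}\label{eq:xi}
\xi(s,\calM)=s^\delta(1-s)^\delta(\Delta^dN_\calM)^{s/2}L(s,\calM)\prod_\mu\Gamma_\R(s+\mu).
\end{equation}
By self-duality, the hypothesis \cite[Conjecture~1.1]{bk} takes the following form.

\begin{conjecture}\label{conj:GRH}
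The function $\xi(s)=\xi(s,\calM)$ has the following properties.
\begin{enumerate}
\item[(a)] It continues to an entire function of order $1$.
\item[(b)] It satisfies $\xi(1-s)=\epsilon\,\xi(s)$ for some constant $\epsilon$.
\item[(c)] Each of its zeroes has real part $1/2$.
\end{enumerate}
\end{conjecture}

\begin{remark}\label{R:product}
The normalization is insensitive to Tate twists, so $\xi(s,\calW)$ is the product of the $\xi(s,\calM_{ij})$ with $i,j\in\{0,2\}$. Hence Conjecture~\ref{conj:GRH} for these four motives implies it for $\calW$.
\end{remark}

\section{Finite differences and motivic $L$-functions}
\label{sec:differences}

We now prove the one analytic estimate that we need. For a positive integer $k$, put
\[
\phi_k(u)=\frac{1}{u^2}\Bigl(1-\frac1u\Bigr)^k,
\qquad
S_k(\calM)=\sum_\frakp\sum_{r\geq1}t_\calM(\frakp^r)\,\phi_k(\Norm(\frakp)^r)\log\Norm(\frakp).
\]
We use Hadamard's factorization theorem \cite[Chapter~11]{davenport} in the following form: if $g$ is entire of order at most $1$ and $g(2)\neq0$, then
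\begin{equation}\label{eq:hadamard}
\frac{g'}{g}(s)-\frac{g'}{g}(2)=\sum_{g(\rho)=0}\Bigl(\frac1{s-\rho}-\frac1{2-\rho}\Bigr)
\end{equation}
whenever $g(s)\neq0$. Zeroes are counted with multiplicity, and the sum converges absolutely.

\begin{lemma}\label{L:difference}
If $\calM$ satisfies Conjecture~\ref{conj:GRH}, then for every integer $k\geq1$,
\[
S_k(\calM)=\frac{\delta(\calM)}{k+1}+O(Qk^{-3/2}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:xi}, the function $f(s)=s^\delta(1-s)^\delta L(s,\calM)$ is entire of order at most $1$. Its zeroes are those of $\xi$ together with $-\mu,-\mu-2,-\mu-4,\dots$ for each $\mu$, so they all have real part at most $1/2$. By \eqref{eq:hadamard},
\begin{equation}\label{eq:fractions}
-\frac{L'}{L}(s,\calM)=\frac{\delta}{s-1}+\frac{\delta}{s}-\frac{f'}{f}(2)-\sum_{f(\rho)=0}\Bigl(\frac1{s-\rho}-\frac1{2-\rho}\Bigr).
\end{equation}
Consider the finite difference
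\[
F\longmapsto\sum_{j=0}^k(-1)^j\binom kj F(j+2).
\]
By the binomial theorem, it kills constants and sends $u^{-s}$ to $\phi_k(u)$. It sends $1/(s-\rho)$ to $k!/\prod_{j=0}^k(j+2-\rho)$, as one sees by expanding the latter in partial fractions with respect to $\rho$. Applying it to \eqref{eq:euler} and \eqref{eq:fractions} therefore gives
\begin{equation}\label{eq:identity}
S_k(\calM)=\frac{\delta}{k+1}+\frac{\delta}{(k+1)(k+2)}-\sum_{f(\rho)=0}\frac{k!}{(2-\rho)(3-\rho)\cdots(k+2-\rho)}.
\end{equation}
Since $\Real(\rho)\leq1/2$, we have $|3-\rho|\geq|2-\rho|$ and
\[
\prod_{j=2}^k|j+2-\rho|^2\geq\prod_{j=2}^k(j+1)(j+2)=\frac{(k+1)!\,(k+2)!}{12}\geq\frac{(k!)^2k^3}{12}.
\]
So the term of \eqref{eq:identity} indexed by $\rho$ has absolute value at most $4k^{-3/2}|2-\rho|^{-2}$.

It remains to show that $\sum_{f(\rho)=0}|2-\rho|^{-2}=O(Q)$. Each of the $O(n)$ gamma factors contributes at most $\sum_{j\geq1}(2j)^{-2}<1$. For a zero of $\xi$ we have $1+\rho=\overline{2-\rho}$ by (c), and $(\xi'/\xi)(-1)=-(\xi'/\xi)(2)$ by (b). Taking $g=\xi$ and $s=-1$ in \eqref{eq:hadamard}, we get
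\[
\frac32\sum_{\xi(\rho)=0}\frac1{|2-\rho|^2}=\frac{\xi'}{\xi}(2)
=\frac{3\delta}2+\frac12\log(\Delta^dN_\calM)+\frac{L'}{L}(2,\calM)+\sum_\mu\frac{\Gamma_\R'}{\Gamma_\R}(2+\mu).
\]
On the right, the first two terms are $O(Q)$ by \eqref{eq:conductor}. The third has absolute value at most $dn\sum_p(\log p)/(p^2-1)=O(n)$ by \eqref{eq:norm} and \eqref{eq:euler}. The last is $O(n)$ because $\Gamma_\R'/\Gamma_\R$ is bounded on $[2,5]$.
\end{proof}

\section{The least prime with traces of opposite sign}
\label{sec:main}

We now apply Lemma~\ref{L:difference} to $\one$, $\calV$, and $\calW$.

\begin{theorem}\label{T:main}
Let $E_1,E_2$ be elliptic curves over a number field $K$, not isogenous over $K$, and define $N$ and $\Delta$ as in \S\ref{sec:setup}. Assume Conjecture~\ref{conj:GRH} for $\calM_{00}$, $\calM_{11}$, $\calM_{20}$, $\calM_{02}$, and $\calM_{22}$. Then $a_\frakp(E_1)a_\frakp(E_2)<0$ for some prime ideal $\frakp\nmid N$ with
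\[
\Norm(\frakp)=O\bigl(([K:\QQ]+\log(N\Delta))^2\bigr).
\]
\end{theorem}

\begin{proof}
Let $k$ be a positive integer, put $x=512k$, and suppose that $a_\frakp(E_1)a_\frakp(E_2)\geq0$ for all $\frakp\nmid N$ of norm at most $x$. It suffices to show that $k=O(Q^2)$.

Put $P=N\prod_{p\leq\sqrt x}p$. If $\frakp\nmid P$ and $\Norm(\frakp)^r\leq x$, then $r=1$. By \eqref{eq:traces}, the number $t=t_\calV(\frakp)$ then lies in $[0,4]$, and
\[
t_\calW(\frakp^r)-4t_\calV(\frakp^r)=t^2-4t\leq0.
\]
For every other prime power, the left side has absolute value at most $32$. Hence
\begin{equation}\label{eq:inequality}
\Real\bigl(S_k(\calW)-4S_k(\calV)\bigr)\leq32(T_1+T_2),
\end{equation}
where $T_1$ and $T_2$ are the sums of $\phi_k(\Norm(\frakp)^r)\log\Norm(\frakp)$ over the pairs $(\frakp,r)$ with $\Norm(\frakp)^r>x$ and with $\frakp\mid P$, respectively.

For $u>x$ we have $(1-1/u)^x\geq(1-1/x)^x\geq1/4$, so $\phi_k(u)\leq u^{-2}\leq4\phi_x(u)$. By Lemma~\ref{L:difference},
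\[
T_1\leq4S_x(\one)=\frac4{x+1}+O(Qk^{-3/2}).
\]

For $u\geq1$ we have $\phi_k(u)\leq u^{-2}e^{-k/u}\leq\min\{u^{-2},6uk^{-3}\}$. Using the first bound for $u>k$ and the second for $u\leq k$, and summing two geometric series, we find that $\sum_{r\geq1}\phi_k(\Norm(\frakp)^r)=O(k^{-2})$ for each $\frakp$. By \eqref{eq:norm} and Chebyshev's bound $\prod_{p\leq y}p\leq4^y$,
\[
T_2=O(k^{-2}n\log P)=O\bigl(k^{-2}n(\log N+\sqrt k)\bigr)=O(Q^2k^{-2}+Qk^{-3/2}).
\]

Now evaluate the left side of \eqref{eq:inequality} by Lemma~\ref{L:difference}, using \eqref{eq:poles} and Remark~\ref{R:product}. We obtain
\[
\frac1{k+1}\leq\frac{128}{x+1}+O(Qk^{-3/2}+Q^2k^{-2}).
\]
As $1/(k+1)\geq1/(2k)$ and $128/(x+1)\leq1/(4k)$, this says that $1=O(Qk^{-1/2}+Q^2k^{-1})$. Therefore $k=O(Q^2)$.
\end{proof}

\begin{remark}\label{R:compare}
We spell out how this recovers \cite[Theorem~4.3]{bk}. That theorem assumes more about the curves, and assumes the conjecture for all $\calM_{ij}$. For $K=\QQ$, or for $K$ fixed, our bound is $O((\log2N)^2)$.

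As for uniformity in $K$, the completed $L$-function in \cite{bk} is written without the factor $\Delta^{ds/2}$ of \eqref{eq:xi}. The discriminant enters our proof only through that factor. So under the hypothesis as printed there, the same proof gives $O((n+\log N)^2)$, which is $O(n^2(\log N)^2(\log\log2N)^2)$ for $N\geq2$. One may instead read the conductors in \cite{bk} as including the discriminant, which replaces $N$ by $N\Delta^4$. The bound of \cite{bk} follows in that reading too, since our proof allows $N$ to be replaced by any positive multiple.
\end{remark}

\begin{remark}\label{R:discriminant}
With the standard functional equation and $N$ as in \S\ref{sec:setup}, the term $\log\Delta$ cannot be dropped. Fix two geometrically nonisogenous curves over $\QQ$ without complex multiplication, whose conductors have product $N_0$. By the Chinese remainder theorem, there is a monic integer polynomial of degree $n$ which is irreducible modulo every prime $p$ with $p\leq2^n$ or $p\mid N_0$. These primes are inert in the field $K$ generated by a root. Over $K$ we thus have $N=N_0^n$, while every prime ideal has norm at least $2^n$. Hence no bound polynomial in $n$ and $\log N$ alone can hold.
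\end{remark}

\section{Notes on abelian varieties}

We close by noting that the argument also applies in the setting of \cite{bfk}. Let $A_1,A_2$ be abelian varieties over $K$ of positive dimensions $g_1,g_2$ with $\Hom_K(A_1,A_2)=0$, and define $N$ and $Q$ as before. Put $\calV=H^1(A_1)\otimes H^1(A_2)$, of rank $e=4g_1g_2$, and $\calW=\calV\otimes\calV$. Assume Conjecture~\ref{conj:GRH} for $\one$, $\calV$, and $\calW$.

The local eigenvalues again have absolute value at most $1$ (see \cite[\S 2]{bfk}), and polarizations of $A_1$ and $A_2$ show that $\delta(\calW)\geq1$. Lemma~\ref{L:difference} holds with the same proof, the implied constant now depending on $e$. In the proof of Theorem~\ref{T:main}, replace $t^2-4t$ by $t^2-et$, and the constants $32$ and $512$ by $2e^2$ and $32e^2$. This produces a prime ideal $\frakp\nmid N$ of norm $O_e(Q^2)$ with $a_\frakp(A_1)a_\frakp(A_2)<0$. We have not tried to match the explicit dependence on $g_1$ and $g_2$ obtained in \cite{bfk}.

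\end{document}
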